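\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremS}[lemma]{Theorem*}
\newtheorem{propositionS}[lemma]{Proposition*}
\newtheorem{lemmaS}[lemma]{Lemma*}
\newtheorem{corollaryS}[lemma]{Corollary*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}

\title{\textsc{A short route to the conformal boundary measure\\ of the half-plane UIPT}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under an assumption $(*)$ on the SLE$_6$ exploration of the half-plane UIPT, Curien showed that all subsequential limits of the uniformized boundary measure are non-atomic, have full support and have dimension $\frac13$. We give a simpler proof under the same assumption. A deterministic length--area inequality lets us pass to the limit at the outset. The boundary then becomes a homeomorphism of the line which matches the bounces of an SLE$_6$ with those of two stable processes, and $\frac13$ appears as the ratio of the drifts of two random walks. No large deviation estimate and no estimate for SLE at the scale of the triangles is needed.
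\end{abstract}

\section*{Introduction}

Where do the boundary vertices of a large random triangulation go when it is drawn conformally? They are expected to be distributed according to the boundary length of $\sqrt{8/3}$-Liouville quantum gravity \cite{DS11}, a random measure of dimension $\frac13$. Curien \cite{Cur15} derived this dimension directly from the discrete model, subject to one assumption. This paper gives a new proof of his theorem.

\paragraph{Embeddings of random maps.} Convergence to Liouville quantum gravity is known for uniform triangulations under the Cardy embedding \cite{HS23}. Recent preprints treat the Riemann uniformization of tree-weighted maps \cite{HY26} and of spherical FK maps \cite{OAI26}, and the circle packing of uniform simple triangulations \cite{HWWM26}. These works concern other ensembles or other embeddings. We know of no earlier proof of the theorem below besides that of \cite{Cur15}.

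\subsection*{The boundary of the uniformized UIHPT}

Let $T$ be the uniform infinite half-planar triangulation (UIHPT), with multiple edges allowed but no loops. Its boundary is identified with $\mathbb{Z}$, the root edge being $0\to1$. Make each face an equilateral triangle and map the resulting surface conformally onto the closed half-plane $\Hb$, sending the root edge to $[-\frac12,\frac12]$ and infinity to infinity. Write $\X_k$ for the image of the boundary vertex $k$ and set
\[
\mu_n=\frac1n\sum_{k=1}^n\delta_{\X_k/\X_n}.
\]

\begin{theoremS}[Curien \cite{Cur15}]\label{thm:main}
Every sequence of integers tending to infinity has a subsequence along which $\mu_n$ converges in law to a random probability measure $\mu$. Almost surely, $\mu$ has no atom, its support is $[0,1]$, and its Hausdorff dimension is $1/3$.
\end{theoremS}

Here the dimension of $\mu$ is $\inf\{\dim E:\mu(E)=1\}$.

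\paragraph{The assumption.} As in \cite{Cur15}, starred statements depend on the assumption $(*)$, recalled in Section~\ref{sec:star}. We do not prove $(*)$, and we assume nothing more.

\subsection*{Strategy}

Three ideas are taken from \cite{Cur15}. The map is explored along an independent SLE$_6$. By locality this exploration is Markovian, and under $(*)$ it is described by two independent $\frac32$-stable processes. Finally, the \emph{commutings}, or trips between the two halves of the boundary, are counted both for the curve and for the stable processes. We depart from \cite{Cur15} in three ways.

\emph{Comparing the curve with its discrete hull.} The only obstacle is that some visited triangles might be large. Large triangles use up area, so there are few of them (Lemma~\ref{lem:area}). Any discrepancy between the two pictures would require too many (Proposition*~\ref{prop:match}).

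\emph{Taking the limit first.} We show that $a\mapsto\X_{\lfloor an\rfloor}/\X_n$ converges along a subsequence to a homeomorphism $\phi$ of $\R$, which sends the commuting points of the stable pair exactly onto those of an SLE$_6$. An almost sure law of large numbers then gives $\phi(\varepsilon)=\varepsilon^{3+o(1)}$, and Fubini's theorem does the rest.

\emph{Counting with lengths.} At a commuting time, the state of either model reduces to a single length. By scaling, its logarithm performs a random walk with i.i.d.\ steps. The two drifts are $2\pi/(3\sqrt3)$ and $2\pi/\sqrt3$, and each is computed by hand in a few lines.

The length--area method is classical \cite{Ahl73}; see \cite{GR13,GJN19} for related arguments on random maps. The commuting rates were found in \cite{Cur15} by other means, and the one for SLE is related to a formula of Hongler and Smirnov \cite{HS11}. Expected logarithms for a pair of stable processes are used for another purpose in \cite{GP18}.

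Section~\ref{sec:back} collects background and Section~\ref{sec:sle} sets up the exploration. Section~\ref{sec:bounce} compares and counts the bounces. The theorem is proved in Section~\ref{sec:measure}. No result of \cite{Cur15} is used. The letters $c,C$ denote positive constants.

\section{Background on the UIHPT}\label{sec:back}

\subsection{Peeling}

We use the following standard facts \cite{Ang03,Ang05,AC15,AR15}. The map $T$ is locally finite and one-ended. Its law is invariant under reflection and under translation of the root along the boundary. It has the \emph{spatial Markov property}: if $K$ is a finite triangulated disc with a marked boundary arc containing the root, then conditionally on $K\subset T$ (with $K\cap\partial T$ the marked arc) the complement of $K$ is a UIHPT.

The Boltzmann law on triangulations of the $p$-gon gives mass $(2/27)^j/Z_p$ to each one with $j$ inner vertices, where
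\[
Z_p=\frac{(2p-4)!}{(p-2)!\,p!}\Big(\frac94\Big)^{p-1},\qquad p\ge2 .
\]
A single edge counts as a triangulation of the $2$-gon. To \emph{peel} a boundary edge of $T$ is to remove the triangle on it, along with the finite region that this triangle may cut off. With probability $2/3$ the third vertex of the triangle is an inner vertex (form $\mathrm C$). Otherwise it lies on the boundary, $k\ge1$ edges to the left or to the right of the peeled edge (forms $(\mathrm G,k)$ and $(\mathrm D,k)$). Each of these has probability
\begin{equation}\label{eq:q}
q_k=9^{-k}Z_{k+1}\sim\frac{k^{-5/2}}{4\sqrt\pi},\qquad\text{and}\qquad\sum_{k\ge1}kq_k=\frac13 .
\end{equation}
Given the form, the finite region is a Boltzmann triangulation of the $(k+1)$-gon and the infinite one is an independent UIHPT.

By the \emph{degree} of a vertex we mean the number of triangles containing it. The next argument goes back to \cite{AS03}.

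\begin{lemma}\label{lem:deg}
In the UIHPT, or in a Boltzmann triangulation of any polygon, a given boundary vertex $v$ has degree greater than $d$ with probability at most $(8/9)^d$.
\end{lemma}

\begin{proof}
Reveal the triangle on a boundary edge at $v$. It is the only triangle at $v$ with probability $q_1/Z_2=1/9$ in the UIHPT, and with probability $Z_{p-1}/Z_p\ge1/9$ in a $p$-gon with $p\ge3$. In a $2$-gon there is no triangle at all with probability $8/9$. In every other case $v$ lies on the boundary of exactly one remaining piece, which is again a Boltzmann triangulation or a UIHPT, and we repeat.
\end{proof}

\subsection{Explorations and horodistances}

Let $T_0=T$, and let $K_0$ and $a_0$ both be the root edge. At step $i\ge0$ we peel the edge $a_i$ of $T_i$. This reveals a triangle $\Delta_i$ and a possibly empty finite region $B_i$. Put $K_{i+1}=K_i\cup\Delta_i\cup B_i$ and let $T_{i+1}$ be the rest of the map. The next edge $a_{i+1}$ is chosen on the path $K_{i+1}\cap T_{i+1}$, called the \emph{exposed boundary} of $K_{i+1}$. Each exposed edge is a side of one of $\Delta_0,\dots,\Delta_i$.

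Assign heights to the vertices of $\partial T_i$, decreasing by one at each move to the right, so that the vertex $k$ of $\partial T$ has height $1-k$ for large $k$. The \emph{horodistance} $\cH^+(i)$ is the height of the right endpoint of $a_i$. Define $\cH^-(i)$ by exchanging left and right. Put $\cH^\pm(i+\frac12)=\cH^\pm(i)+\zeta_i^\pm$, where
\[
(\zeta^-_i,\zeta^+_i)=(\tfrac12,\tfrac12),\quad(-k,0),\quad(0,-k)\qquad\text{for the forms }\mathrm C,\ (\mathrm G,k),\ (\mathrm D,k).
\]
The remaining increments are $\eta_i^\pm=\cH^\pm(i+1)-\cH^\pm(i+\frac12)$. Since $\zeta_i^-+\zeta_i^+$ is the change in boundary length, $\eta_i^-=-\eta_i^+$.

Step $i$ does not alter the boundary at heights up to $\min(\cH^+(i),\cH^+(i+\frac12))$. For a form $(\mathrm D,k)$, the third vertex has height $\cH^+(i+\frac12)$. Induction gives the following two facts, where minima run over integer and half-integer times.
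\begin{itemize}
\item[(H1)] The rightmost vertex of $K_i\cap\partial T$ is $r_i=1-\min_{[0,i]}\cH^+$.
\item[(H2)] For $i\le j$, at least $\min_{[i,j]}\cH^+-\min_{[0,i]}\cH^+$ exposed edges of $K_i$ still lie on $\partial T_j$.
\end{itemize}

\subsection{Two stable processes}\label{sec:stable}

Let $S^+,S^-$ be independent L\'evy processes without positive jumps, with $E[e^{\lambda S^\pm_t}]=e^{t\lambda^{3/2}}$ for $\lambda\ge0$. For $a>0$ put
\[
I^\pm_t=-\inf_{[0,t]}S^\pm,\qquad\tau_{\pm a}=\inf\{t:I^\pm_t\ge a\}\in(0,\infty).
\]
The support of $dI^\pm$ is the closed range of a $\frac13$-stable subordinator, and the closed range of $I^\pm$ is that of a $\frac12$-stable subordinator \cite[Ch.~VIII]{Ber96}. For fixed $a>0$ and $0<s<s'$, the following hold almost surely, as do their versions for $S^-$.
\begin{itemize}
\item[(S1)] The supports of $dI^+$ and $dI^-$ meet only at $0$ \cite[Ch.~5]{Ber99}.
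\item[(S2)] For each $t>\tau_a$ there is a random $c>0$ such that, for all small $\varepsilon$, the process $I^+$ has at least $c\varepsilon^{-1/2}$ jumps larger than $\varepsilon$ in $(\tau_a,t)$. Indeed, $I^+$ starts afresh at $\tau_a$.
\item[(S3)] If $I^+_s=I^+_{s'}$, then $\inf_{[s,s']}S^+>\inf_{[0,s]}S^+$. This follows from the Markov property at $s$, because the law of $I^+_{s'-s}$ has no atom.
\end{itemize}

\section{Exploring the UIHPT with SLE$_6$}\label{sec:sle}

\subsection{The Riemann surface and a length--area bound}

We give $T$ the complex structure of a surface glued from equilateral triangles \cite{GR13}. A function on the vertices extends affinely to the faces, and the Dirichlet integral of the extension is at most a constant times the discrete energy. The UIHPT is recurrent \cite{AR18}, so its double across the boundary is a parabolic surface, conformally equivalent to $\mathbb C$. This justifies the normalization in the introduction. In particular $\X_k\to\pm\infty$ as $k\to\pm\infty$. From now on we identify $T$ with its image in $\Hb$, and $B(z,r)$ is the closed Euclidean disc.

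\begin{lemma}[Large triangles are few]\label{lem:area}
Consider the triangles that meet $B(0,R)$, have Euclidean diameter at least $\delta$, and have three vertices of degree at most $D$. There are at most $CD^2(1+R/\delta)^2$ of them, with $C$ universal.
\end{lemma}

\begin{proof}
Let $\Delta$ be one of them and pick $z\in\Delta\cap B(0,R)$. Let $u$ be $1$ at the vertices of $\Delta$, $0$ at all other vertices, and affine on each equilateral face. It is supported by at most $3D$ faces, each of which contributes less than $1$ to its Dirichlet integral. By conformal invariance, $\int_{\mathbb H}|\nabla u|^2\le3D$.

For $\delta/4<r<\delta/2$, the set $\Gamma_r=\Hb\cap\partial B(z,r)$ is connected and has length at least $\delta/2$. It meets $\Delta$, on which $u=1$. Hence, for almost every such $r$,
\[
1=\big(\max_{\Gamma_r}u-\min_{\Gamma_r}u\big)+\min_{\Gamma_r}u\le\int_{\Gamma_r}\Big(|\nabla u|+\frac{2u}\delta\Big).
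\]
The set $U_\Delta=\{u>0\}\cap B(z,\delta/2)$ has area $|U_\Delta|\le\delta^2$. Integrating in $r$ and using Cauchy--Schwarz,
\[
\frac\delta4\le\sqrt{3D|U_\Delta|}+\frac{2|U_\Delta|}\delta\le4\sqrt{D|U_\Delta|}.
\]
So $|U_\Delta|\ge\delta^2/(256D)$. The sets $U_\Delta$ lie in $B(0,R+\delta)$. A face meets $U_\Delta$ only if it shares a vertex with $\Delta$, so no point is in more than $3D$ of these sets. Comparing areas proves the lemma.
\end{proof}

\subsection{The exploration and the assumption $(*)$}\label{sec:star}

Let $\gamma$ be a chordal SLE$_6$ from $0$ to $\infty$, parametrized by capacity. Let $H_t$ be the unbounded component of $\mathbb H\setminus\gamma[0,t]$. For $x\in[0,\infty]$ put
\[
\rho(t)=\operatorname{dist}(0,H_t),\qquad J^\pm_t=\max\{y\ge0:\pm y\in\gamma[0,t]\},\qquad\sigma_{\pm x}=\inf\{t:J_t^\pm\ge x\}.
\]
We need the following classical properties, found in \cite{RS05} and \cite[Ch.~6]{Law05}. The curve is continuous, tends to infinity, and almost surely misses any given point other than $0$. The nondecreasing functions $\rho$ and $J^\pm$ are positive for $t>0$ and tend to infinity. By Cardy's formula, $P(\sigma_x<\sigma_{-y})$ is a strictly decreasing function of $x/y$.

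We also need \emph{locality} \cite{LSW01}. Take two Jordan domains in $\mathbb H$, each bounded by a crosscut and a real interval around the starting point. A conformal map between them that preserves the starting point and the crosscut sends SLE$_6$ stopped on the first crosscut to SLE$_6$ stopped on the second, up to a time change.

Given $T$, run an SLE$_6$ to $\infty$ from an interior point of the root edge. Let $t_0=0$. For $i\ge1$, let $t_i$ be the first time it hits the exposed boundary of $K_i$. Almost surely it does not do so at a vertex, and we take for $a_i$ the edge that is hit. Thus
\begin{equation}\label{eq:hull}
\gamma[0,t_i]\subset K_i\qquad\text{and}\qquad\gamma(t_i)\in\Delta_i .
\end{equation}
The assumption of \cite{Cur15} is that, for the curve started from $0$,
\[
n^{-2/3}\sup_{t\in[0,1]}\big(\eta_1^++\dots+\eta^+_{\lfloor tn\rfloor}\big)\longrightarrow0\quad\text{in probability.}\tag{$*$}
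\]
Reflection changes the sign of $\eta^+$, so $(*)$ also holds with absolute values around the sum.

\subsection{Locality and the scaling limit}

The position of $0$ on the root edge, measured in the equilateral metric, depends on the whole map. To apply locality we want an intrinsic starting point, and we choose the equilateral midpoint $z_0$ of the root edge. This change is harmless.

\begin{lemma}\label{lem:start}
Assumption $(*)$ implies the same statement for the curve started from $z_0$.
\end{lemma}

\begin{proof}
Two SLE$_6$ curves with the same target can be coupled so that they share a final segment. To see this, work in the disc, where they are the limits in law of critical percolation interfaces, uniformly up to reparametrization \cite{Smi01,CN07}. Draw both interfaces in one configuration. By the Russo--Seymour--Welsh estimates, with probability tending to $1$ as $\delta\to0$, uniformly in small meshes, some white path at distance at least $\delta$ from the target separates it from both starting points. Both interfaces pass this path through the same edge, where it meets the black boundary arc, and they agree from there on. Any subsequential joint limit is the required coupling.

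Apply this given $T$. The common segment eventually surrounds all the triangles visited by the two initial segments. From then on the two sequences $(K_i,a_i)$ agree up to a finite shift of index, and so do the two sequences $(\eta_i^+)$. Such a modification does not affect $(*)$.
\end{proof}

We now start the curve from $z_0$ and translate the picture so that $z_0=0$. The curve $\gamma$ is then independent of $T$. Since $|z_0|\le\frac12$ and $\X_n\to\infty$, the translation does not change the limits of $\mu_n$.

\begin{lemma}\label{lem:markov}
Given $(K_j,a_j)_{j\le i}$, the map $T_i$ rooted at $a_i$ is a UIHPT. In particular the forms of the steps are i.i.d.
\end{lemma}

\begin{proof}
Fix a possible value of this history, ending with the disc $K$. It occurs if and only if $K\subset T$ and the curve, stopped on the exposed boundary of $K$, hits the prescribed edges at the successive steps. By locality, the conditional probability of the latter event given $T$ is the same for all $T$ containing $K$. So conditioning on the history has the same effect on $T$ as conditioning on $K\subset T$, and the spatial Markov property applies.
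\end{proof}

\begin{propositionS}\label{prop:stable}
Let $N=3n^{3/2}$ and $S^{n,\pm}_t=n^{-1}\cH^\pm(\lfloor2Nt\rfloor/2)$. Then $(S^{n,+},S^{n,-})$ converges in law to $(S^+,S^-)$ for the Skorokhod topology.
\end{propositionS}

\begin{proof}
The vectors $(\zeta^-_i,\zeta^+_i)$ are i.i.d.\ and bounded above. By \eqref{eq:q} they are centered, and $NP(\zeta^\pm_i\le-xn)\to x^{-3/2}/(2\sqrt\pi)$, which is the tail of the L\'evy measure of $S^\pm$. Their two coordinates are never both negative. By the stable limit theorem \cite[Ch.~VII]{JS03}, their rescaled partial sums converge to a stable process whose L\'evy measure is carried by the axes. Its coordinates are therefore independent. The contribution of the $\eta_i^\pm$ vanishes by $(*)$.
\end{proof}

\subsection{Degrees along the exploration}

Call step $i$ an \emph{$\varepsilon$-leap} if $r_{i+1}-r_i\ge\varepsilon n$.

\begin{lemmaS}\label{lem:tame}
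Fix $s>0$ and let $M=\lfloor Ns\rfloor$.
\begin{itemize}
\item[(i)] With probability tending to $1$, all the vertices of $\Delta_0,\dots,\Delta_M$ have degree at most $n^{1/3}$.
\item[(ii)] Let $G_{n,\varepsilon}$ be the event that, for every $\varepsilon$-leap $i\le M$, the vertices of $\Delta_i$ have degree at most $\varepsilon^{-1/5}$. Then $\liminf_nP(G_{n,\varepsilon})\to1$ as $\varepsilon\to0$.
\end{itemize}
\end{lemmaS}

\begin{proof}
Let $V$ consist of the boundary vertices $-M,\dots,M$ and of the third vertices of the steps $i\le M$ of form $\mathrm C$. By (H1) and Proposition*~\ref{prop:stable}, with probability tending to $1$ it contains all the vertices of $\Delta_0,\dots,\Delta_M$. A vertex created at step $i$ lies only in $\Delta_i$ and in triangles of $T_{i+1}$. So Lemmas~\ref{lem:deg} and~\ref{lem:markov} give
\begin{equation}\label{eq:degsum}
E\sum_{v\in V}\deg(v)\mathbf 1_{\deg(v)>d}\le CMe^{-cd},
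\end{equation}
which proves (i).

Let $E_i$ be the event that some endpoint of $a_i$ belongs to $V$ and lies in more than $d$ triangles of $K_i$. It is determined before step $i$. A vertex $v$ is an endpoint of at most $\deg(v)$ peeled edges, so $\sum_{i\le M}P(E_i)\le CMe^{-cd}$ by \eqref{eq:degsum}.

An $\varepsilon$-leap has form $(\mathrm D,k)$ with $k\ge\varepsilon n$, and its third vertex is not in $K_i$. Given the past, such a form has probability at most $C(\varepsilon n)^{-3/2}$. Suppose that a vertex of its triangle belongs to $V$ and has degree above $3d+1$. Then either $E_i$ holds, or this vertex lies in more than $d$ triangles of $B_i$ or of $T_{i+1}$. Given the past and the form, the second case has probability at most $Ce^{-cd}$ by Lemma~\ref{lem:deg}. Summing over $i$ with $d=\lfloor(\varepsilon^{-1/5}-1)/3\rfloor$, we get
\[
\limsup_n\big(1-P(G_{n,\varepsilon})\big)\le Cs\,\varepsilon^{-3/2}e^{-cd},
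\]
which tends to $0$ with $\varepsilon$.
\end{proof}

\section{Bouncing between the two half-lines}\label{sec:bounce}

\subsection{Matching the bounces}

Define
\[
\phi_n(a)=\frac{\X_{\lfloor an\rfloor}}{\X_n},\qquad\gamma^n(t)=\frac{\gamma(\X_n^2t)}{\X_n},\qquad\theta_n(s)=\frac{t_{\lfloor Ns\rfloor}}{\X_n^2}.
\]
By scaling, $\gamma^n$ is an SLE$_6$ independent of $\phi_n$. Let $\sigma^n$ and $\rho^n$ be the functions $\sigma$ and $\rho$ of this curve. We regard $\phi_n,\theta_n,\sigma^n,\rho^n$ as functions of a rational argument with values in the compact space $[-\infty,\infty]$. The sequence $(S^{n,\pm},\gamma^n,\sigma^n,\rho^n,\phi_n,\theta_n)$ is then tight.

From any given sequence of integers, extract a subsequence along which it converges in law. \emph{From now on $n$ runs along this subsequence.} By Skorokhod's representation, with one copy of the explored map for each $n$, we may assume that it converges almost surely. Denote the limit by $(S^\pm,\gamma,\sigma,\rho,\phi,\theta)$. The law of $(\gamma^n,\sigma^n,\rho^n)$ does not depend on $n$. So the limit $\gamma$ is an SLE$_6$, and $\sigma,\rho$ are the functions attached to it. Moreover, \emph{$\gamma$ is independent of $\phi$}. The functions $\phi$ and $\theta$ are nondecreasing, with $\phi(0)=0$ and $\phi(1)=1$. We do not yet know that their other values are finite or nonzero.

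\begin{propositionS}\label{prop:match}
Almost surely, the following hold for all positive rationals $a<a'$ and $s<s'$.
\begin{itemize}
\item[(a)] If $s<\tau_a$, then $\theta(s)\le\sigma_{\phi(a)}$.
\item[(b)] If $\tau_a<\min(s,\tau_{a'})$ and $\theta(s)<\infty$, then $\gamma[0,\theta(s)]$ meets $[\phi(a),\phi(a')]$.
\item[(c)] If $I^+_s=I^+_{s'}$ and $\theta(s)<\infty$, then $\rho(t)\le2\max_{[0,\theta(s)]}|\gamma|$ for all $t<\theta(s')$.
\end{itemize}
The mirror statements hold on the negative side.
\end{propositionS}

\begin{proof}
We draw the $n$th map rescaled by $\X_n$. The negative side is treated in the same way as the positive one.

(a) By (H1), $r_{\lfloor Ns\rfloor}<\lfloor an\rfloor$ for large $n$. By \eqref{eq:hull}, the curve $\gamma^n$ does not hit $[\phi_n(a),\infty)$ before time $\theta_n(s)$. Hence $\theta(s)\le\sigma_x$ for every rational $x>\phi(a)$. The function $\sigma$ is almost surely continuous at any given point, and it is independent of $\phi$. So we may let $x\downarrow\phi(a)$. If $\phi(a)=\infty$ there is nothing to prove.

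(b) Suppose the conclusion fails. Then there are $R,\delta>0$ such that, for large $n$, the set $\gamma^n[0,\theta_n(s)]$ lies in $B(0,R)$ and at distance at least $\delta$ from $[\phi_n(a),\phi_n(a')]$.

By (S2), for small $\varepsilon$ the process $I^+$ has at least $c\varepsilon^{-1/2}$ jumps larger than $\varepsilon$ between times $\tau_a$ and $\min(s,\tau_{a'})$. They land in $(a,a')$. By (H1) and Skorokhod convergence, for large $n$ there are as many $\varepsilon$-leaps $i<\lfloor Ns\rfloor$ with $an<r_{i+1}<a'n$. The triangle of such a leap contains a point of $\gamma^n[0,\theta_n(s)]$ and a point of $[\phi_n(a),\phi_n(a')]$. So it meets $B(0,R)$ and has diameter at least $\delta$. If $G_{n,\varepsilon}$ holds, Lemma~\ref{lem:area} gives
\[
c\,\varepsilon^{-1/2}\le C\varepsilon^{-2/5}(1+R/\delta)^2 .
\]
By Lemma*~\ref{lem:tame}(ii) and Fatou's lemma, there are almost surely arbitrarily small $\varepsilon$ for which $G_{n,\varepsilon}$ holds for infinitely many $n$. Since $c,R,\delta$ do not depend on $\varepsilon$, this is a contradiction.

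(c) Let $i=\lfloor Ns\rfloor$, $j=\lfloor Ns'\rfloor$ and $R_n=\max_{[0,\theta_n(s)]}|\gamma^n|$. By (S3) and (H2), there is a random $c>0$ such that, for large $n$, at least $cn$ of the triangles $\Delta_0,\dots,\Delta_{i-1}$ touch $T_j$. All of them meet $B(0,R_n)$. By \eqref{eq:hull}, the connected unbounded set $T_j$ is at distance at least $\rho^n(\theta_n(s'))$ from $0$.

If this distance exceeds $2R_n$, these $cn$ triangles have diameter at least $R_n$. On the event of Lemma*~\ref{lem:tame}(i), Lemma~\ref{lem:area} allows only $Cn^{2/3}$ of them. Hence, almost surely, $\rho^n(\theta_n(s'))\le2R_n$ for infinitely many $n$, and (c) follows.
\end{proof}

\begin{corollaryS}\label{cor:order}
Almost surely, $0<|\phi(a)|<\infty$ for all rational $a\ne0$. Moreover, for all positive rationals $a$ and $b$,
\[
\tau_a<\tau_{-b}\quad\Longleftrightarrow\quad\sigma_{\phi(a)}<\sigma_{\phi(-b)}.
\]
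\end{corollaryS}

\begin{proof}
By (a), and by (b) with $a'$ large, we have for every rational $a\neq0$
\begin{equation}\label{eq:sandwich}
\theta(s)\le\sigma_{\phi(a)}\le\theta(s')\qquad\text{whenever }s<\tau_a<s'.
\end{equation}
By (S1), every positive time has a neighborhood $[s,s']$ on which $I^+$ or $I^-$ is constant. Since $\rho$ is positive and unbounded, (c) shows that $\theta(s)=0$ implies $\theta(s')=0$, and that $\theta(s)<\infty$ implies $\theta(s')<\infty$. As $(0,\infty)$ is connected, $\theta$ is identically $0$, identically $\infty$, or everywhere in $(0,\infty)$. Since $\phi(1)=1$, \eqref{eq:sandwich} excludes the first two cases.

Now \eqref{eq:sandwich} gives $0<\sigma_{\phi(a)}<\infty$, which is the first claim. It also shows that a strict inequality between $\tau_a$ and $\tau_{-b}$ implies the same weak inequality between $\sigma_{\phi(a)}$ and $\sigma_{\phi(-b)}$. Ties are impossible in either pair.
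\end{proof}

\subsection{Counting commutings}

In this subsection $A=(A^+,A^-)$ stands for either $I$ or $J$, and $\vartheta$ for the corresponding passage times $\tau$ or $\sigma$. Let $\cR^\pm$ be the support of $dA^\pm$. In both cases $\cR^+\cap\cR^-=\{0\}$. The set of \emph{commuting points} is
\[
\cC(A)=\{A^+_t:t\in\cR^-,\ t>0\}.
\]
The function $A^+$ is constant near each $t\in\cR^-\setminus\{0\}$. If $Q$ is dense in $(0,\infty)$, the times $\vartheta_{-b}$ with $b\in Q$ are dense in $\cR^-$. Therefore
\begin{equation}\label{eq:dense}
\cC(A)=\{A^+(\vartheta_{-b}):b\in Q\}\qquad\text{for every dense }Q\subset(0,\infty).
\end{equation}

We attach a length $\ell_t$ to each model. For the stable pair,
\[
\ell_t=(S^+_t+I^+_t)+(S^-_t+I^-_t).
\]
For SLE$_6$, let $W$ be the driving function, a Brownian motion of variance $6t$. Let $[O^-_t,O^+_t]$ be the image under the Loewner map of the outer boundary of the hull, and put $\ell_t=O^+_t-O^-_t$. It is standard \cite[\S8.3]{LSW03} that $O^\pm_t=\int_0^t2\,ds/(O^\pm_s-W_s)$, and that $W_t=O^\pm_t$ exactly when $t\in\cR^\pm$. In both models, multiplying $(A,\ell)$ by a positive constant preserves its law up to a linear time change.

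Let $\xi_0=\vartheta_1$. Let $\xi_{j+1}$ be the first point after $\xi_j$ of $\cR^-$ if $j$ is even, and of $\cR^+$ if $j$ is odd. These stopping times increase to infinity. The Markov process $(S^++I^+,S^-+I^-)$, or $(O^+-W,W-O^-)$, has one coordinate equal to $0$ at time $\xi_j$ and the other equal to $\ell(\xi_j)$. By the strong Markov property, scaling and symmetry, \emph{the ratios $\ell(\xi_{j+1})/\ell(\xi_j)$ are i.i.d.} We check below that their logarithms are integrable, with a positive mean $m_A$.

\begin{lemma}\label{lem:lln}
Almost surely, $\#\big(\cC(A)\cap[\varepsilon,1)\big)\sim|\log\varepsilon|/(2m_A)$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
The points of $\cC(A)\cap[1,\infty)$ are $A^+(\xi_1)<A^+(\xi_3)<\cdots$. Let $k(x)=\#(\cC(A)\cap[1,x))$. Then $\xi_{2k(x)+1}$ is the first point of $\cR^-$ after $\vartheta_x$. By scaling, the law of $\ell(\xi_{2k(x)+1})/x$ does not depend on $x$. On the other hand, $\log\ell(\xi_j)\sim jm_A$ almost surely. Hence $k(x)/\log x\to1/(2m_A)$ in probability as $x\to\infty$.

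By scaling again, the numbers $\#(\cC(A)\cap[e^{-j},e^{1-j}))$, $j\ge1$, form a stationary nonnegative sequence. By Birkhoff's theorem, their averages converge almost surely in $[0,\infty]$. The sum of the first $j$ terms has the law of $k(e^j)$, which identifies the limit.
\end{proof}

\subsection{The stable drift}

\begin{proposition}\label{prop:mI}
We have $m_I=\dfrac{2\pi}{3\sqrt3}$.
\end{proposition}

\begin{proof}
Drop the signs and write $\overline S_t=\sup_{[0,t]}S$. The ratio $\ell(\xi_1)/\ell(\xi_0)$ has the law of $S+I$ evaluated at an independent copy of $\tau_1$. By time reversal, $S_t+I_t$ has the law of $t^{2/3}\overline S_1$. By scaling, $\tau_1^{2/3}$ has the law of $1/I_1$. So if $\mathbf e$ is an independent standard exponential time,
\[
m_I=E\log\overline S_1-E\log I_1=E\log\overline S_{\mathbf e}-E\log I_{\mathbf e}.
\]
The Wiener--Hopf factors of $S$ are \cite[Ch.~VII]{Ber96}
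\[
Ee^{-\lambda\overline S_{\mathbf e}}=\frac1{1+\lambda},\qquad Ee^{-\lambda I_{\mathbf e}}=\frac{1-\lambda}{1-\lambda^{3/2}}.
\]
They approach their limits at $0$ and $\infty$ at polynomial rates, so the logarithms above are integrable. Use $\log(x/y)=\int_0^\infty(e^{-\lambda y}-e^{-\lambda x})\,d\lambda/\lambda$ and set $\lambda=u^2$:
\[
m_I=\int_0^\infty\frac{2u^2\,du}{(1+u^2)(1+u+u^2)}=\int_0^\infty\frac{du}{1+u+u^2}=\frac{2\pi}{3\sqrt3}.
\]
The second equality comes from averaging the integral with its image under $u\mapsto1/u$.
\end{proof}

\subsection{The SLE$_6$ drift}

\begin{proposition}\label{prop:mJ}
We have $m_J=\dfrac{2\pi}{\sqrt3}$.
\end{proposition}

\begin{proof}
As in \cite{Cur15}, consider $Y=(O^+-W)/\ell\in[0,1]$. It equals $0$ at time $\xi_0$ and next hits $1$ at time $\xi_1$. We have
\[
d\log\ell=\frac{2\,dt}{\ell^2\,Y(1-Y)},\qquad dY=-\frac{dW}\ell+(1-2Y)\,d\log\ell .
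\]
Define $F$ by $F(0)=0$ and
\[
F'(y)=\frac23\,\big(y(1-y)\big)^{-2/3}\int_0^y\big(u(1-u)\big)^{-1/3}du .
\]
It is smooth on $[0,1)$, continuous on $[0,1]$, and solves $\frac32y(1-y)F''+(1-2y)F'=1$. By It\^o's formula, $F(Y_t)-\log(\ell_t/\ell(\xi_0))$ is a local martingale on $[\xi_0,\xi_1)$. Since $F$ is bounded and $\ell$ increases, optional stopping and monotone convergence give $m_J=F(1)$.

Now $F(1)$ is an integral over $\{0<u<y<1\}$. By the symmetry $(u,y)\mapsto(1-u,1-y)$, it is half the integral over the square. In terms of Euler's functions,
\[
m_J=\tfrac13\,\mathrm B(\tfrac13,\tfrac13)\,\mathrm B(\tfrac23,\tfrac23)=\Gamma(\tfrac13)\Gamma(\tfrac23)=\frac{2\pi}{\sqrt3}.\qedhere
\]
\end{proof}

\section{The limiting boundary measure}\label{sec:measure}

\subsection{Atoms and support}

\begin{propositionS}\label{prop:homeo}
Almost surely, $\phi$ extends to an increasing homeomorphism of $\R$, the convergence $\phi_n\to\phi$ is locally uniform, and $\phi(\cC(I))=\cC(J)$. Moreover, for each real $a\ne0$,
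\begin{equation}\label{eq:reroot}
\Big(\frac{\phi(a+h)-\phi(a)}{\phi(a)}\Big)_{h\in\R}\overset{(d)}=\Big(\frac{\phi(h)}{-\phi(-a)}\Big)_{h\in\R}.
\end{equation}
\end{propositionS}

\begin{proof}
Fix a rational $b>0$. Put $\alpha=I^+(\tau_{-b})$ and $x=J^+(\sigma_{\phi(-b)})$. By Corollary*~\ref{cor:order},
\[
0<\phi(\alpha-)\le x\le\phi(\alpha+).
\]
Let $a\in(0,\alpha)$ be rational. Then $\tau_a<\tau_{-b}$, and (S2) provides a rational $a'\in(a,\alpha)$ with $\tau_a<\tau_{a'}$. By Proposition*~\ref{prop:match}(b) and the finiteness of $\theta$, the curve $\gamma$ meets $[\phi(a),\phi(\alpha-)]$. Its range is closed, so letting $a\uparrow\alpha$ shows that $\gamma$ visits $\phi(\alpha-)$.

But $\gamma$ is independent of $\phi$, so it misses the countably many points $\phi(\beta-)$ where $\beta>0$ is a jump of $\phi$. Hence $\alpha$ is not a jump, and
\begin{equation}\label{eq:exact}
\phi(\alpha-)=x=\phi(\alpha+).
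\end{equation}
In particular $x$ belongs to the closure of $\phi(\Q)$. Given $\phi$, the law of $x$ has full support in $(0,\infty)$ by Cardy's formula. So the closure of $\phi(\Q)$ contains $(0,\infty)$, and likewise $(-\infty,0)$. Thus $\phi$ extends to a continuous nondecreasing surjection of $\R$. Since the $\phi_n$ are monotone, they converge locally uniformly.

Moving the root to the edge $k\to k+1$ changes the embedding by an affine map. Hence
\[
\Big(\frac{\X_{k+j}-\X_k}{\X_k-\X_0}\Big)_{j\in\mathbb Z}\overset{(d)}=\Big(\frac{\X_j-\X_0}{\X_0-\X_{-k}}\Big)_{j\in\mathbb Z}.
\]
Taking $k=\lfloor an\rfloor$ gives \eqref{eq:reroot}. Since $\phi(h)\ne0$ for $h\ne0$, this identity for rational $a$ shows that $\phi$ is strictly increasing. Finally, $\phi(\cC(I))=\cC(J)$ follows from \eqref{eq:dense} and \eqref{eq:exact}.
\end{proof}

The measure $\mu_n$ is the image of Lebesgue measure on $(0,1]$ under $a\mapsto\X_{\lceil an\rceil}/\X_n$. It therefore converges to the image $\mu$ of Lebesgue measure on $[0,1]$ under $\phi$. Since $\phi$ is a homeomorphism of $[0,1]$, the measure $\mu$ has no atom and its support is $[0,1]$.

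\subsection{Dimension}

By Proposition*~\ref{prop:homeo}, the sets $\cC(I)\cap[\varepsilon,1)$ and $\cC(J)\cap[\phi(\varepsilon),1)$ have the same cardinality. Lemma~\ref{lem:lln} and Propositions~\ref{prop:mI} and~\ref{prop:mJ} give, almost surely,
\[
\lim_{\varepsilon\downarrow0}\frac{\log\phi(\varepsilon)}{\log\varepsilon}=\frac{m_J}{m_I}=3 .
\]
By reflection, $h\mapsto\phi(-h)/\phi(-1)$ has the law of $\phi$, so the same limit holds for $|\phi(-\varepsilon)|$. By \eqref{eq:reroot} and Fubini's theorem, almost surely, for Lebesgue-almost every $a\in(0,1)$,
\[
|\phi(a+h)-\phi(a)|=|h|^{3+o(1)}\qquad\text{as }h\to0 .
\]
Inverting this relation, $\mu([x-r,x+r])=r^{1/3+o(1)}$ as $r\to0$, for $\mu$-almost every $x$. A measure whose local dimension is almost everywhere equal to a constant has that constant as its Hausdorff dimension \cite[Ch.~10]{Fal97}. This completes the proof of Theorem*~\ref{thm:main}.\qed

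\section{Comments}

\paragraph{What has been removed.} In \cite{Cur15}, the curve is compared with its discrete hull through two estimates for SLE in the random environment. One is a tail bound for the $\eta_i^\pm$, obtained from crossings of narrow channels. The other is a lower bound on the probability of touching the boundary at suitable peeling times. Here Proposition*~\ref{prop:match} replaces both. Lemma~\ref{lem:lln} and the two drift calculations replace the analysis of a geometrically ergodic Markov chain, the asymptotics of a time-changed diffusion, the computer-assisted integrals and all the large deviation bounds.

\paragraph{The role of $(*)$.} The assumption enters only through Proposition*~\ref{prop:stable}, the discrete counterpart of the description of SLE$_6$ on a quantum wedge in \cite{DMS21}. Any proof of that convergence would make Theorem*~\ref{thm:main} unconditional. Like \cite{Cur15}, the present argument does not identify the law of $\mu$.

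\end{document}
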